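\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\cO{{\cal O}}
\def\cV{{\cal V}}
\def\cS{{\cal S}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\oM{{\overline{\cal M}}}
\def\DR{{\rm DR}}
\def\Res{\mathop{\rm Res}}
\def\d{{\partial}}
\def\vs{\varsigma}
\def\zsum{\Sigma^{\zeta}\,}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
}

\title{The deep water limit of the quantum ILW hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

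\begin{document}

\maketitle

\section{Introduction}
\label{Sec:Intro}

A recent conjecture of A.~Buryak and A.~Hernandez Rodriguez~\cite{BH}
compares two families of commuting operators. The first is the quantum
Intermediate Long Wave (ILW) hierarchy of Buryak and Rossi~\cite{BR}. Its
Hamiltonians $G_0, G_1, \dots$ are generating series, in a depth
parameter~$\mu$, of quadratic Hodge integrals over double ramification
cycles. The second is the quantum Benjamin--Ono hierarchy of Nazarov and
Sklyanin~\cite{NS}, which is diagonalized by the Jack polynomials. The
conjecture says that, after an explicit linear normalization, the first
family is rational in $\mu$ and $e^\mu$ and tends to the second as
$\mu \to +\infty$. It was proved in~\cite{BH} for $G_d$ with $d \leq 3$,
and for all~$d$ when the Jack parameter is equal to~$1$.

We show that the conjecture is false for every $d \geq 4$: the normalized
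Hamiltonians contain a divergent series, which we compute. For $d \geq 6$
no linear normalization removes the divergence. We then prove, for
all~$d$, that both assertions of the conjecture become true after a
triangular {\em polynomial} change of the Hamiltonians.

We use the classical Riccati equation for ILW~\cite{SAK}, in a form close
to the Lax description of~\cite{BRLax}, and the reduction of quantum
densities found by van Ittersum and Ruzza~\cite{vIR}. We also rely on the
quantum cohomology of Hilbert schemes computed by Okounkov and
Pandharipande~\cite{OPHilb}; for its relation to ILW see~\cite{BSTV}.
A phenomenon similar to ours was noticed by Proch\'azka and
Watanabe~\cite{PW}. The first ILW Hamiltonians obtained from the instanton
$R$-matrix contain Eisenstein series, which multiply expressions in lower
Hamiltonians.

\subsection{The conjecture}

Let $t_1, t_2$ be parameters, $b = t_1+t_2$, and $h = -t_1t_2$. On
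polynomials in $p_{-1}, p_{-2}, \dots$ put $p_0=0$ and
$p_a = ha\,\d/\d p_{-a}$ for $a>0$. All our operators have the form
\begin{equation} \label{Eq:X}
X = \sum_n \frac1{n!} \sum_{a_1+\dots+a_n=0} X(a_1, \dots, a_n)
:\! p_{a_1} \cdots p_{a_n} \!: \, ,
\end{equation}
where $n$ is bounded and the normal ordering puts positive indices on the
right. We call the values of the symmetric functions $X(a)$ the
{\em coefficients} of~$X$. We give $p_a$, $b$, $h$ the {\em weights} $1$,
$1$, $2$. We write $u = \sum p_a e^{iax}$ and denote by $\int$ the
constant Fourier term.

For $d \geq 0$ the Hamiltonian $G_d$ has terms with $n \geq 2$ only, and
\begin{equation} \label{Eq:G}
G_d(a) = \!\! \sum_{\substack{g,j,k \geq 0 \\ j+k = d+2-n}} \!\!\!
(-1)^{g+j+k}\, t_1^j t_2^k \, \mu^{2g-j-k} \!
\int_{\oM_{g,n+1}} \!\!\! \DR_g(0,a)\, \lambda_{g-j} \lambda_{g-k} \psi_1^d .
\end{equation}
It is polynomial in $b,h$ and has weight $d+2$. The operators $G_d$
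commute, and $G_1$ is equal to
$$
H = \int :\! \Bigl( \frac{u^3}6 + \frac b2 \, u \cdot \omega u \Bigr) \!: \,,
\qquad
\omega(k) = \frac k2 \coth \frac{k\mu}2 - \frac1\mu ,
$$
see~\cite{BR,BH}. Here and below a function of $k$ acts on Fourier series
by multiplying the coefficient of $e^{ikx}$.

By the string equation, $\sum_d G_d(0, \dots, 0)\, z^{d+2} = z^n A(z)$,
where $n$ is the number of zeros and
$$
A(z) = 1 + \sum_{g,j,k \geq 1} (-t_1z)^j (-t_2z)^k \mu^{2g-j-k}
\int_{\oM_{g,1}} \lambda_g \lambda_{g-j} \lambda_{g-k} \psi_1^{j+k-2}.
$$
The {\em normalized Hamiltonians} $G^\bullet_d$ are defined by
$$
\sum_{d \geq 0} G^\bullet_d z^{d+2} = \frac1{A(z)} \sum_{d \geq 0} G_d z^{d+2}.
$$

The Nazarov--Sklyanin operators are
$$
I^{(k)} = \sum_{i_1, \dots, i_k \geq 1}
p_{-i_1} \Lambda_{i_1i_2} \cdots \Lambda_{i_{k-1}i_k} p_{i_k},
\qquad \Lambda_{ij} = p_{i-j} + b\,i\,\delta_{ij}.
$$
They commute, so we can define operators $N_d$ of weight $d+2$ by
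\begin{equation} \label{Eq:N}
1 - \sum_{k \geq 1} I^{(k)} y^{-k-1} =
\exp \Bigl( - \sum_{d \geq 0} (d+1)! \, N_d \, y^{-d-2} \Bigr).
\end{equation}

\begin{conjecture} \label{Conj:BH}
{\rm (\cite{BH}, Conjecture~2.1)}
{\rm (1)}~Every series in $\mu$ occurring in a coefficient of
$G^\bullet_d$ is the expansion at~$0$ of a function from $\Q(\mu,e^\mu)$
that has a limit as $\mu \to +\infty$.
{\rm (2)}~The limit of $G^\bullet_d$ is~$N_d$.
\end{conjecture}

In~\cite{BH} the parameters are $(t_1,t_2) = (\alpha,-1)$, where
$\alpha = i\hbar$ is the Jack parameter, so that $b = \alpha-1$ and
$h = \alpha$. The two formulations are equivalent by homogeneity.

\subsection{Results}

Let $B_k$ be the Bernoulli numbers and
$$
\Xi(\mu) = \sum_{g \geq 2} \frac{|B_{2g-2}B_{2g}|}{(2g-2)!} \, \mu^{2g-4}
= \frac1{360} + \frac{\mu^2}{30240} + \frac{\mu^4}{907200} + \cdots .
$$
Since $|B_{2g}| \geq 2\,(2g)!/(2\pi)^{2g}$, this series has radius of
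convergence zero.

\begin{theorem} \label{Thm:div}
Let $d \geq 4$ and $n = d-2$. Up to an operator whose coefficients are
convergent series in~$\mu$, the coefficient of $b^2h$ in $G^\bullet_d$ is
$$
\frac{\Xi(\mu)}{4\,(n+1)!} :\! \Bigl( (n-1) \int u^n -
\sum_{i=2}^{n-2} \int u^i \int u^{n-i} \Bigr) \!: \, .
$$
In particular, Conjecture~{\rm \ref{Conj:BH}} fails for every $d \geq 4$.
\end{theorem}

Put $q = e^{-\mu}$. Let $\cO$ be the ring of polynomials in $1/\mu$ whose
coefficients are elements of $\Q(q)$ with no pole at $q=0$. Expansion at
$\mu=0$ embeds $\cO$ in $\K = \Q((\mu))$, while letting
$\mu \to +\infty$ gives a homomorphism $\lim : \cO \to \Q$.

\begin{theorem} \label{Thm:limit}
For every $d \geq 0$ there is a polynomial $P_d$ over $\K$, of weight
$d-2$, such that
$$
\widehat G_d = G^\bullet_d - b^2h \,
P_d(b,h,G^\bullet_0, \dots, G^\bullet_{d-4})
$$
has coefficients in $\cO[b,h]$ and $\lim \widehat G_d = N_d$. In
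particular, Conjecture~{\rm \ref{Conj:BH}} holds modulo $b^2h$ for
all~$d$.
\end{theorem}

Thus $b^2h = \alpha(\alpha-1)^2$ is the exact order at which the
conjecture breaks down. The nonlinearity of the correction cannot be
avoided.

\begin{theorem} \label{Thm:linear}
Let $d \geq 6$ and $(t_1,t_2) = (\alpha,-1)$ with
$\alpha \in \C \setminus \{0,1\}$. For any $c_i \in \C((\mu))$, the
operator $G_d + \sum_{i<d} c_i G_i$ has a divergent coefficient.
\end{theorem}

\begin{example}
By Theorems~\ref{Thm:div} and~\ref{Thm:limit}, all coefficients of
$$
G^\bullet_4 - \frac{\alpha(\alpha-1)^2}{12} \, \Xi(\mu) \, G_0
$$
converge. Hence the series denoted by $h^\bullet_{4,1,(a),(a)}$
in~\cite{BH} diverges for every $a \geq 1$. The first nonlinear term
appears for $d=6$, where the expression in Theorem~\ref{Thm:div} is
$\frac{\Xi}{480} :\! \bigl(3 \int u^4 - (\int u^2)^2 \bigr) \!:$.
\end{example}

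\section{Local operators}
\label{Sec:local}

We first describe the commutator with $H$ and recall the property by which
we will recognize the normalized Hamiltonians.

\begin{definition}
An operator~(\ref{Eq:X}) is {\em local} if, for each $n$, the function
$X(a_1, \dots, a_n)$ is a Laurent series in $\mu$ whose coefficients are
polynomials in~$a$. A {\em density} is defined in the same way, but
without the condition $\sum a_i=0$.
\end{definition}

The $G_d$ are local, because the double ramification cycle is polynomial
in~$a$ (see~\cite{Spelier}). The coefficients of a local operator make
sense when some of the $a_i$ vanish. To keep track of them, in
Sections~\ref{Sec:local}--\ref{Sec:div} we treat $p_0$ as a central
variable. Put
$$
G(z) = A(z)(1+zp_0) + \sum_{d \geq 0} G_d z^{d+2}, \qquad
G^\bullet(z) = G(z)/A(z).
$$
The coefficient of $G^\bullet(z)$ at $(0, \dots, 0) \in \Z^n$ is $z^n$ for
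all $n \geq 0$. In other words, $G^\bullet(z) = e^{zu}$ when $u$ is
constant. From now on we omit the normal ordering sign in expressions
written in terms of~$u$.

\begin{lemma} \label{Lem:comm}
For a local operator or a density $X$ we have
$[X,H] = h(\cV X + h\, \cS X)$, where
\begin{align*}
(\cV X)(a) &= \sum_{i<j} (a_i+a_j) X(a_i+a_j, a_{\hat\imath\hat\jmath})
+ b \sum_i a_i\, \omega(a_i) X(a),\\
(\cS X)(a) &= \frac12 \sum_i \sum_{k=1}^{a_i}
k(a_i-k) X(k, a_i-k, a_{\hat\imath}).
\end{align*}
Hats mark omitted arguments, and $\sum_{k=1}^m$ means $-\sum_{k=m+1}^0$
for $m<0$.
\end{lemma}

\paragraph{Proof.} Apply Wick's theorem with $[p_k,p_{-k}] = hk$. Single
contractions give $\cV$ and double contractions give $\cS$. There are no
triple contractions, since the three indices in a term of $H$ never have
the same sign. \qed

\medskip

Note that $\cV$ is the derivative along the classical ILW flow
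$u_t = uDu + b\,\omega Du$, where $D = -i\,\d_x$. The next lemma is a
variant of Lemma~4.1 in~\cite{BH}.

\begin{lemma} \label{Lem:unique}
Work either modulo $h$, or modulo $b^2$ with $h=1$. Let $Y$ be a local
operator whose coefficients at $(0, \dots, 0)$ vanish. If the coefficients
of $(\cV + h\cS)Y$ vanish at all tuples of nonzero integers, then $Y=0$.
\end{lemma}

\paragraph{Proof.} Suppose $Y \ne 0$. Take the lowest power of $b$ in $Y$,
and let $Y'$ be the part of its coefficient with the largest number $n$ of
factors. The terms with $n+1$ factors in our equation give
$\cV|_{b=0}\, Y' = 0$ at tuples of nonzero integers, hence everywhere by
polynomiality. So $Y'$ is a local conserved quantity of $u_t = uDu$. Such
a quantity has the form $\int f(u)$, see~\cite{Buryak}, Lemma~2.4. Its
coefficients do not depend on $a$, so they vanish, a contradiction. \qed

\section{The classical hierarchy and a change of variables}
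\label{Sec:classical}

In this section we put $h=0$. Then $A=1$ and $G = G^\bullet$. We find a
formula for this series and deduce the conjecture modulo~$h$.

Let
$$
K(k) = \frac{k}{1-e^{-k\mu}} = \omega(k) + \frac k2 + \frac1\mu,
\qquad K(0) = \frac1\mu,
$$
and introduce a new unknown $\eta$ by the Riccati-type substitution
\begin{equation} \label{Eq:Riccati}
u = y(1-e^\eta) + bK\eta .
\end{equation}
With $L = \log(1-u/y)$ and $R = 1/(y-u)$, it can be rewritten as
\begin{equation} \label{Eq:eta}
\eta = L + \log(1 + bR \cdot K\eta).
\end{equation}
Iterating, we obtain $\eta$ as a series in $1/y$ without constant term.
Its coefficient of $y^{-k}$ is a density of weight~$k$.

\begin{lemma} \label{Lem:conserved}
We have $\cV \int \eta = 0$.
\end{lemma}

\paragraph{Proof.} The shift $T = e^{-\mu D}$ is multiplicative, and
$(1-T)K = D$. Put $v = K\eta$, so that $Tv = v - D\eta$. Put also
$$
E = ye^\eta = y-u+bv, \qquad \chi = \frac b2 (v^2 - Dv) + Ku + yv .
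$$
Then $(1-T)\chi = \frac b2 \bigl( (2v-D\eta) D\eta - D^2\eta \bigr) + Du +
yD\eta$, and therefore
\begin{align*}
-E\,(1-T)\chi &= -bv\,DE + \tfrac b2 D^2E - E\,Du - y\,DE,\\
bK(1-T)\chi &= b^2 v\,Dv - \tfrac{b^2}2 D^2v + bKDu + by\,Dv.
\end{align*}
Adding these and substituting $E = y-u+bv$, we get
$$
(bK-E)(1-T)\chi = uDu + b\bigl(K - \tfrac12 D\bigr)Du.
$$
Consider the flow with $u_t$ equal to the right-hand side.
By~(\ref{Eq:Riccati}) we have $u_t = (bK-E)\eta_t$, and
$bK-E = -y(1+O(1/y))$ is invertible. Hence $\eta_t = (1-T)\chi$ and
$\int \eta_t = 0$. This flow differs from the ILW flow by the translation
$(b/\mu)Du$, which preserves $\int\eta$. \qed

\medskip

The Hamiltonians are obtained from the coefficients of $\int\eta$ by a
triangular linear transformation; compare~\cite{BRLax}. Put
$\gamma = b/\mu$ and define a linear map on series in $1/y$ without
constant term by
$$
\langle y^{-k} \rangle =
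\frac{z^{k-1}}{(1+\gamma z)(2+\gamma z) \cdots (k-1+\gamma z)} .
$$
One checks on monomials that
$\langle \d_y F \rangle = -z \langle (1-\gamma/y) F \rangle$.

\begin{proposition} \label{Prop:classical}
For $h=0$ we have
$\; G(z) = 1 - z \bigl\langle (1-\gamma/y) \int \eta \bigr\rangle$.
\end{proposition}

\paragraph{Proof.} Call the right-hand side $\Phi$. Both sides are local
and annihilated by~$\cV$. By Lemma~\ref{Lem:unique} it is enough to show
that $\Phi = e^{zu}$ for constant~$u$. In this case
$u = y(1-e^\eta) + \gamma\eta$, and differentiation gives
$(1-\gamma/y)\,\d_u\eta = -\d_y\eta - 1/y$. Thus
$\d_u\Phi = z \langle \d_y\eta \rangle + z = z\Phi$. Finally, $\Phi=1$ for
$u=0$. \qed

\begin{corollary} \label{Cor:classical}
Modulo $h$, the coefficients of $G^\bullet_d$ lie in $\cO[b]$, and for
$p_0=0$ we have $\lim G^\bullet_d = N_d$.
\end{corollary}

\paragraph{Proof.} By~(\ref{Eq:eta}) and Proposition~\ref{Prop:classical},
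each coefficient is a polynomial in $b$, $1/\mu$, and the values $K(k)$,
$k \in \Z$. These values lie in $\cO$, and $\lim K(k) = \max(k,0)$. Let
$\eta$ now denote the limit of our series. Split it as
$\eta_- + \eta_0 + \eta_+$ according to the sign of the Fourier modes.
Since $\gamma \to 0$, the proposition gives
$$
\eta_0 = -\sum_{d \geq 0} (d+1)! \, (\lim G^\bullet_d) \, y^{-d-2}.
$$
Equation~(\ref{Eq:Riccati}) becomes $y - u + bD\eta_+ = ye^\eta$. So
$\phi = e^{-\eta_+} = 1 + \sum_{j \geq 1} \phi_j e^{ijx}$ satisfies
$$
(y-u-bD)\phi = y\, e^{\eta_0+\eta_-}.
$$
The positive modes of this equation read
$\sum_{j \geq 1} (y\delta_{ij} - \Lambda_{ij}) \phi_j = p_i$. The zero
mode reads $y - \sum_{j \geq 1} p_{-j}\phi_j = ye^{\eta_0}$. Eliminating
the $\phi_j$ we find $e^{\eta_0} = 1 - \sum I^{(k)} y^{-k-1}$, and it
remains to compare with~(\ref{Eq:N}). \qed

\section{The first quantum correction}
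\label{Sec:div}

We now compute the terms linear in $h$ modulo convergent series and prove
Theorem~\ref{Thm:div}.

Denote by $X_{ij}$ the coefficient of $b^ih^j$ in $X$; thus $G_{ij}$,
$G^\bullet_{ij}$, $A_{ij}$ are series in~$z$. For two Laurent series in
$\mu$ we write $f \sim g$ if $f-g$ converges in a punctured neighborhood
of~$0$. For operators, $X \sim Y$ means that $X(a) \sim Y(a)$ for every
integer tuple $a$ of length $n \geq 2$, zeros allowed, and in every order
in $z$ or $1/y$. Such relations may be multiplied by convergent series.

Let $\Sigma^\zeta$ be the linear functional on polynomials in $k$ that
sends $k^j$ to $\zeta(-j)$. We apply it to series in $\mu$ term by term.
If $F$ is even, then $\zsum F = -F(0)/2$. For every integer $m$ we have
\begin{equation} \label{Eq:EM}
\sum_{k=1}^m F(k) = \int_0^m F(k)\,dk + \zsum \bigl[ F(k) - F(k+m) \bigr].
\end{equation}
This is checked on $F = e^{sk}$, for which $\zsum F = e^s/(1-e^s) + 1/s$.
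Define
$$
(\Delta X)(a) = \zsum k\, X(k,-k,a).
$$
The following proposition comes from the first order in $h$ of the
reduction of densities in~\cite{vIR}, Section~3. We give a direct proof.

\begin{proposition} \label{Prop:loop}
We have $G_{i1} \sim \frac12 \Delta G_{i0}$ for every~$i$.
\end{proposition}

\paragraph{Proof.} Write $|a| = \sum a_i$. Let $g_d$ be the density
defined, for $n \geq 1$, by~(\ref{Eq:G}) with $\DR_g(-|a|,a)$ in place of
$\DR_g(0,a)$, and let $g_{-1}=u$. The recursion of Buryak and
Rossi~\cite{BR} states that $h^{-1}[g_d,H]$ is obtained from $g_{d+1}$ by
multiplying each term of genus $g$ with $n$ factors by $(2g-1+n)|a|$. In
our notation,
\begin{equation} \label{Eq:rec}
|a| \, (\mu\d_\mu + d+2) \, g_{d+1} = \cV g_d + h\, \cS g_d .
\end{equation}

Let $\cC$ be given by the formula for $\cS$ with $\int_0^{a_i} dk$ in
place of the sum over~$k$. By~(\ref{Eq:EM}), the coefficient of
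$(\cS - \cC)X$ at $a$ is
$$
\frac12 \sum_i \zsum k \bigl[ (a_i-k) X(k,a_i-k,a_{\hat\imath}) +
(a_i+k) X(-k,a_i+k,a_{\hat\imath}) \bigr].
$$
The brackets are exactly the terms of $(\cV X)(k,-k,a)$ in which $\pm k$
is merged with some~$a_i$. Merging $k$ with $-k$ gives zero, and the terms
$\pm k\omega(\pm k)$ cancel. Hence
$\cS = \cC + \frac12(\Delta\cV - \cV\Delta)$.

Write $g_d = g^0_d + h g^1_d + \cdots$ and
$\tilde g_d = g^1_d - \frac12 \Delta g^0_d$. Since $\Delta$ commutes with
$|a|$ and with $\mu\d_\mu$, Equation~(\ref{Eq:rec}) gives, for $n \geq 1$,
$$
|a| (\mu\d_\mu + d+2) g^0_{d+1} = \cV g^0_d, \qquad
|a| (\mu\d_\mu + d+2) \tilde g_{d+1} = \cV \tilde g_d + \cC g^0_d .
$$
We claim that $g^0_d(a)$ and $\tilde g_d(a)$ are finite sums of terms
$b^i \mu^{-w} F(\mu a_1, \dots, \mu a_n)$ with $F$ holomorphic near~$0$.
Indeed, $\cV$ and $\cC$ preserve this class. So does division by $|a|$ of
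a series that is formally divisible. Finally, only powers $\mu^m$ with
$m \geq 0$ occur, and inverting $\mu\d_\mu+d+2$ divides their coefficients
by $m+d+2 \geq 1$. The claim follows by induction. For a fixed $a$ with
$|a|=0$ it shows that $\tilde g_d(a)$ converges. \qed

\medskip

All the divergences that we will meet are expressed through the series
$$
M = \zsum k\,\omega(k) =
\sum_{g \geq 2} \frac{|B_{2g-2}B_{2g}|}{2g\,(2g-2)!} \, \mu^{2g-3}.
$$
Note that $\Xi = \d_\mu M + 3M/\mu$.

\begin{lemma} \label{Lem:sums}
Let $l,m,r$ be integers with $l+m+r=0$. Then
\begin{align*}
\zsum k \bigl[ \omega(k+m) + \omega(k-m) \bigr] &\sim 2M,\\
\zsum k \bigl[ \omega(k+m)\omega(k-l) + \omega(k-m)\omega(k+l) \bigr]
&\sim 6M\omega(r) + \frac{2M}\mu - 2\,\Xi\,\delta_{r,0}.
\end{align*}
\end{lemma}

\paragraph{Proof.} The summands converge uniformly for bounded $k$ and
small~$\mu$. So, by~(\ref{Eq:EM}), an integer shift of $k$ changes
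$\Sigma^\zeta$ by a convergent series. Even summands can also be dropped.
This proves the first relation. It also shows that the left-hand side of
the second one is equivalent to
$$
S(r) = \zsum (2k+r)\,\omega(k)\,\omega(k+r).
$$

Let $r \ne 0$ and $W = \omega + 1/\mu$. The addition formula for $\coth$
gives
$$
W(k)W(k+r) = \frac{k(k+r)}4 + \frac{W(r)}r \bigl[ (k+r)W(k) - kW(k+r) \bigr].
$$
Shifting $k$ in the last term, we obtain
\begin{multline*}
\zsum (2k+r)W(k)W(k+r) \\ \sim \frac{W(r)}r \,
\zsum \bigl[ (2k+r)(k+r) - (2k-r)(k-r) \bigr] W(k) \sim 6MW(r).
\end{multline*}
Now
$\omega(k)\omega(k+r) = W(k)W(k+r) - (\omega(k)+\omega(k+r))/\mu - 1/\mu^2$.
Therefore $S(r) \sim 6MW(r) - 4M/\mu = 6M\omega(r) + 2M/\mu$.

For $r=0$ we use instead the identity
$\omega^2 = k^2/4 - \d_\mu\omega - 2\omega/\mu$. It gives
$S(0) \sim -2\d_\mu M - 4M/\mu = 2M/\mu - 2\,\Xi$, and $\omega(0)=0$. \qed

\medskip

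The exceptional term at $r=0$ is what will survive the normalization.

\paragraph{Proof of Theorem~\ref{Thm:div}.} We start by expanding the
classical Hamiltonians to order~$b^2$. From~(\ref{Eq:eta}),
$$
\eta = L + bR \cdot KL +
b^2 \Bigl[ R \cdot K(R \cdot KL) - \frac12 R^2 (KL)^2 \Bigr] + O(b^3).
$$
Substitute $K = \omega + D/2 + 1/\mu$ and integrate. The operator $\omega$
is symmetric and kills constants, so $\omega\,\d_yL = \omega R$. Hence the
part of $\int R \cdot KL$ containing $\omega$ is
$\frac12 \d_y \int L \cdot \omega L$. The part of the $b^2$ term that is
quadratic in $\omega$ is $\frac12 \d_y Q$, where
$$
Q = \int R\,(\omega L)^2 .
$$
The terms with one $\omega$ and one $D$ add up to zero, because
$R\,DL = -DR$ and $\int DR \cdot \omega R = 0$. For $\gamma=0$ we have
$\langle F \rangle = \Res e^{zy}F$, where $\Res$ is the coefficient of
$1/y$, and $\d_y$ may be replaced by $-z$ under this sign. So
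Proposition~\ref{Prop:classical} gives $G_{00} = \int e^{zu}$ and
\begin{equation} \label{Eq:G20}
G_{10} = \frac{z^2}2 \Res e^{zy} \int L \cdot \omega L, \qquad
G_{20} = \frac{z^2}2 \Res e^{zy} Q + Z .
\end{equation}
(The terms $\mu^{-1}\int u^i$ cancel in $G_{10}$, since $G_{10}$ vanishes
for constant~$u$.) Here $Z$ is a linear combination of terms
$\mu^{-1} \int u^i \cdot \omega(u^j)$, $\;\mu^{-2} \int u^i$, and
$\int u^i (Du)^2$.

Next we apply $\Delta$. For a product of functions of $u$, we have to
distribute the two arguments $k$ and $-k$ among the factors. A factor that
receives an argument is differentiated with respect to $u$, and its
Fourier index is shifted by this argument. If both arguments go to the
same factor, the summand does not depend on $k$ and the contribution
converges. Thus the first relation of Lemma~\ref{Lem:sums} gives
$$
\Delta \int f_1(u) \cdot \omega f_2(u) \sim 2M \int f_1'(u) f_2'(u).
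$$
Call an operator {\em simple} if it has the form $\sum c_n \int u^n$ with
arbitrary series~$c_n$. We see that $\Delta Z$ is equivalent to a simple
operator. We also see that $\frac12 \Delta G_{10} \sim \frac12 Mz^3 \int
e^{zu}$, since $\d_uL = -R$ and $\Res e^{zy}R^2 = ze^{zu}$. Evaluating
Proposition~\ref{Prop:loop} at $a=0$, we get
\begin{equation} \label{Eq:A}
A_{01} \sim 0, \qquad A_{11} \sim \tfrac12 Mz^3 .
\end{equation}

In $Q$ there are two remaining ways to distribute the arguments. If one
goes to $R$ and the other to one of the two factors $L$, we obtain
$-4M \int R^3 \cdot \omega L$, because $\d_uR = R^2$. If they go to the two
different factors $L$, we use the second relation of Lemma~\ref{Lem:sums},
with $r$ the Fourier index of~$R$. Altogether
$$
\Delta Q \sim M \int \bigl( 6R^2 \cdot \omega R - 4R^3 \cdot \omega L \bigr)
+ \frac{2M}\mu \int R^3 - 2\,\Xi \int R \int R^2 .
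$$
The first integral equals $-\d_y^3 \int L \cdot \omega L$, and
$2\int R \int R^2 = -\d_y (\int R)^2$. By~(\ref{Eq:G20}) and
Proposition~\ref{Prop:loop},
$$
G_{21} \sim \frac12 Mz^3 G_{10}
- \frac{\Xi z^3}4 \Res e^{zy} \Bigl( \int R \Bigr)^2 + \mbox{(simple)}.
$$

Finally we divide by $A$. Since $A=1$ for $h=0$,
$$
G^\bullet_{21} = G_{21} - A_{01}G_{20} - A_{11}G_{10} - A_{21}G_{00}.
$$
The $G_{i0}$ have convergent coefficients and $A_{21}G_{00}$ is simple.
By~(\ref{Eq:A}) the terms with $G_{10}$ cancel. The simple term is now
determined, modulo convergent series, by the fact that $G^\bullet_{21}$
vanishes for constant~$u$. We conclude that
$$
G^\bullet_{21} \sim \frac{\Xi z^3}4 \Res e^{zy}
\Bigl[ \int R^2 - \Bigl( \int R \Bigr)^2 \Bigr].
$$
The coefficient of $z^{n+4}$ on the right is
$$
\frac{\Xi}{4\,(n+1)!} \Bigl( (n+1) \int u^n -
\sum_{i=0}^n \int u^i \int u^{n-i} \Bigr).
$$
For $\int u = p_0 = 0$ this is the expression in the theorem. Its
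coefficient at $a = (1, \dots, 1, 1-n)$ is $\frac{n-1}{4(n+1)}\,\Xi$, which
diverges. The expansion of a function from $\Q(\mu,e^\mu)$ converges, so
the conjecture fails. \qed

\section{Free fermions and the first order in $b$}
\label{Sec:fermions}

Here we compute $G^\bullet(z)$ modulo $b^2$, to all orders in~$h$. From
now on $p_0=0$. By homogeneity we may put $h=1$ in this section.

We use the infinite wedge notation of~\cite{OPGW}. The Schur polynomial
$s_\lambda$ in the power sums $p_{-1}, p_{-2}, \dots$ corresponds to the
set of occupied half-integers $\{\lambda_i-i+\frac12\}$. The operator
$E_{\xi'\xi}$ moves a particle from $\xi$ to~$\xi'$. Put
$\vs(z) = e^{z/2}-e^{-z/2}$ and
$$
\cE_k(z) = \sum_\xi e^{z(\xi-k/2)} E_{\xi-k,\xi} + \frac{\delta_{k,0}}{\vs(z)}.
$$
By the boson-fermion correspondence, $\vs(z)\cE_k(z)$ is the $k$th Fourier
mode of the density with coefficients $\prod_i \vs(a_iz)/a_i$. In
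particular $\cE_k(0) = p_k$ for $k \ne 0$. We have $H = H_0 + b\,\Omega$,
where
$$
H_0 = \sum_\xi \frac{\xi^2}2 E_{\xi\xi}, \qquad
\Omega = \sum_{k>0} \omega(k)\, p_{-k}p_k .
$$
For $k \ne 0$ the definitions give
\begin{equation} \label{Eq:commE}
[H_0, \cE_k(z)] = -k\,\d_z\cE_k(z), \qquad
[\cE_0(z), p_k] = -\vs(kz)\,\cE_k(z).
\end{equation}

\begin{proposition} \label{Prop:first}
We have $G^\bullet(z) = \vs(z)\cE_0(z) + bX + O(b^2)$, where
$$
X = \vs(z) \sum_{k>0} \omega(k) \frac{\vs(kz)}k
\int_0^z \cE_{-k}(s)\,\cE_k(z-s)\,ds .
$$
In particular, modulo $b^2$ the coefficients of $G^\bullet_d$ lie in
$\cO[b]$.
\end{proposition}

\paragraph{Proof.} By~(\ref{Eq:commE}), the commutator of $H_0$ with the
integrand is $k$ times its derivative in~$s$. Therefore
$$
[H_0,X] = \vs(z) \sum_{k>0} \omega(k)\vs(kz)
\bigl( \cE_{-k}(z)p_k - p_{-k}\cE_k(z) \bigr) = [\vs(z)\cE_0(z), \Omega].
$$
So $\vs(z)\cE_0(z) + bX$ commutes with $H$ modulo~$b^2$. Its first term is
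local, with coefficient $z^n$ at $a=0$. By Lemma~\ref{Lem:unique} it
remains to show that $X$ is local and that its coefficients vanish at
$a=0$.

Symmetrize the integral with respect to $s \mapsto z-s$. In each order in
$z$ and $\mu$, the operator $X$ is then a finite sum of terms
$$
\sum_{k>0} f(k) \, (U_{-k}V_k + V_{-k}U_k),
$$
where $U_k$, $V_k$ are Fourier modes of densities and $f$ is an even
polynomial with $f(0)=0$. Apply Wick's theorem. Fix the number $r \geq 0$
of contractions and a splitting of $a$ into the arguments $a'$ of $U$ and
$a''$ of~$V$. Let $m = |a''|$ and
$$
F(k,l_1, \dots, l_r) = \frac1{r!} f(k)\, l_1 \cdots l_r \, U(a',l)\,V(a'',-l).
$$
For $m>0$ only the first product contributes, and it gives the sum of $F$
over the positive solutions of $k + l_1 + \cdots + l_r = m$. For $m<0$
only the second one contributes, and it gives $(-1)^r$ times the sum of
$F$ over the negative solutions. For $m=0$ there is no contribution. Since
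$F$ is divisible by $k\,l_1 \cdots l_r$, Ehrhart reciprocity says that
these are the values of a single polynomial, which vanishes for $m=0$.
This proves the formula.

Each coefficient of $X$, in each order in $z$, is a finite rational linear
combination of the $\omega(k) \in \cO$. \qed

\begin{proposition} \label{Prop:diag}
Let $N(z) = 1 + \sum N_d z^{d+2}$. Then
$N(z) = \vs(z)\cE_0(z) + bN' + O(b^2)$, where $N'$ and $\lim X$ have the
same diagonal entries in the Schur basis.
\end{proposition}

\paragraph{Proof.} For a box $(i,j)$ in row $i$ and column $j$, put
$c = (j-1)t_1 + (i-1)t_2$. By~\cite{NS}, Section~6, the left-hand side
of~(\ref{Eq:N}) acts on the Jack polynomial of shape $\lambda$ by
$$
\prod_{(i,j) \in \lambda} \frac{(y-c-t_1)(y-c-t_2)}{(y-c)(y-c-b)} .
$$
So the eigenvalue of $N(z)$ is $1 - (1-e^{zt_1})(1-e^{zt_2}) \sum e^{zc}$.
Modulo $b^2$ we can take $t_1 = 1+b/2$ and $t_2 = -1+b/2$, and the
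eigenvalue becomes
\begin{equation} \label{Eq:eigen}
1 + \vs(z)^2 \sum_{(i,j) \in \lambda} e^{z(j-i)}
\Bigl( 1 + \frac{bz}2 (i+j-1) \Bigr).
\end{equation}
The Jack basis is regular at $b=0$, where it reduces to the Schur basis.
The constant term of~(\ref{Eq:eigen}) in $b$ is the eigenvalue of
$\vs(z)\cE_0(z)$, and the linear term is the diagonal entry of~$N'$.

On the other hand, $\lim \omega(k) = k/2$ for $k>0$. So the diagonal entry
of $\lim X$ is
$$
\frac z2 \, \vs(z) \sum \bigl( e^{z\xi} - e^{z\xi'} \bigr),
$$
summed over the pairs $\xi > \xi'$ with $\xi$ occupied and $\xi'$ vacant.
These pairs correspond to the hooks of~$\lambda$, and
$e^{z\xi} - e^{z\xi'}$ is $\vs(z)$ times the sum of $e^{z(j-i)}$ over the
hook. The box $(i,j)$ belongs to $i+j-1$ hooks, so we recover the linear
term of~(\ref{Eq:eigen}). \qed

\section{Hilbert schemes and the change of Hamiltonians}
\label{Sec:Hilb}

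We will now find generators of the algebra of ILW Hamiltonians that have a
limit. Expressing $G^\bullet_d$ through them will give
Theorem~\ref{Thm:limit}.

For an operator~(\ref{Eq:X}), let $\rho(X)$ be the sum of its terms that
contain no $p_a$ with $a \geq 2$. We regard it as a polynomial in the
commuting variables $y_k = p_{-k}p_1^k$ of weight $k+1$. The vectors
$X p_{-1}^m$ depend only on $\rho(X)$.

\begin{lemma} \label{Lem:triang}
Let $B$ be a commutative $\Q$-algebra. Let $X_0, X_1, \dots$ be commuting
operators of weights $2,3, \dots$ with coefficients in $B[b,h]$. Suppose
that $\rho(X_d) = \rho \bigl( \int u^{d+2} \bigr)/(d+2)!$ for $b=h=0$.
Then
$$
B[b,h][x_0,x_1, \dots] \longrightarrow B[b,h][y_1,y_2, \dots], \qquad
P \longmapsto \rho \bigl( P(X_0,X_1, \dots) \bigr)
$$
is an isomorphism of graded $B[b,h]$-modules.
\end{lemma}

\paragraph{Proof.} For $b=h=0$ the map is an algebra homomorphism. It
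sends $x_d$ to $y_{d+1}/(d+1)!$ plus a polynomial in $y_1, \dots, y_d$, so
it is bijective. In each weight our map is therefore block triangular,
with invertible diagonal blocks. \qed

\medskip

The lemma applies to the $G^\bullet_d$ over $\K$. By
Corollary~\ref{Cor:classical} it also applies to the $N_d$ over~$\Q$.

\begin{proposition} \label{Prop:J}
Let $J_d$ be the polynomial in $G^\bullet_0, G^\bullet_1, \dots$ over
$\K[b,h]$ such that $\rho(J_d) = \rho(N_d)$. Then $J_d$ has coefficients
in $\cO[b,h]$, and $\lim J_d = N_d$.
\end{proposition}

\paragraph{Proof.} Identify the polynomials of degree $m$, where
$\deg p_{-k} = k$, with the localized equivariant cohomology of the
Hilbert scheme of $m$ points in~$\C^2$. In terms of the Nakajima operators
of~\cite{OPHilb}, the identification is $p_{-k} = h\alpha_{-k}$,
$p_k = \alpha_k$ for $k>0$. The unit $\mathbf 1$ is proportional to
$p_{-1}^m$, and the classes of the fixed points are the Jack polynomials.
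We use Theorem~1 and Corollary~1 of~\cite{OPHilb}, with quantum parameter
$-q$:

(i) up to a nonzero factor and an additive scalar, both in
$\Q(t_1,t_2,q)$, the operator $H' = H + (b/\mu)G_0$ is the quantum
multiplication by the divisor class;

(ii) this class generates the quantum cohomology ring over
$\Q(t_1,t_2,q)$.

So $\mathbf 1$ is a cyclic vector of $H'$, and there is a polynomial $f$
over $\Q(t_1,t_2,q)$ with $f(H')\mathbf 1 = N_d \mathbf 1$. The operator
$J_d$ commutes with $H'$ and satisfies $J_d \mathbf 1 = N_d \mathbf 1$.
Hence $J_d = f(H')$ in degree~$m$. This means that $J_d$ is the quantum
multiplication by the class $N_d\mathbf 1$.

Its matrix is therefore rational in $q$ and regular at $q=0$, where it
becomes the cup product with $N_d \mathbf 1$. This cup product is $N_d$
itself, because $N_d$ is diagonal in the basis of fixed points. The
coefficients of an operator are linear combinations of its matrix entries
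over $\Q[h^{\pm1}]$. Those of $J_d$ are polynomial in $b,h$ by
construction, so they lie in $\cO[b,h]$. \qed

\paragraph{Proof of Theorem~\ref{Thm:limit}.} Lemma~\ref{Lem:triang}
applies to the $J_d$, both over $\cO$ and over $\K$. Since $\rho$ is
injective on polynomials in the $G^\bullet_i$, we can write $G^\bullet_d$
as a polynomial over $\K$ in $b,h,J_0,J_1, \dots$. Let $\widehat G_d$ be
the sum of its monomials that are not divisible by $b^2h$. The remainder
is $b^2h$ times a polynomial of weight $d-2$ in $b$, $h$, and the
$G^\bullet_i$. This defines $P_d$.

By Corollary~\ref{Cor:classical} and Proposition~\ref{Prop:first}, the
polynomial $\rho(G^\bullet_d)$ has coefficients in $\cO$ modulo $h$ and
modulo $b^2$, hence modulo $b^2h$. By the lemma, $\widehat G_d$ is a
polynomial in $b,h,J_0,J_1, \dots$ over~$\cO$. So its coefficients lie in
$\cO[b,h]$, and
$$
Y = \lim \widehat G_d - N_d
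$$
is a polynomial over $\Q$ in $b,h,N_0,N_1, \dots$ with no monomial
divisible by $b^2h$.

The operator $Y$ vanishes for $h=0$ by Corollary~\ref{Cor:classical}. It
vanishes for $b=0$ by Propositions~\ref{Prop:first} and~\ref{Prop:diag}.
Applying the lemma to the $N_i$, we get $Y = bh\,Y'$, where $Y'$ is a
polynomial in $h,N_0,N_1, \dots$ only. For $b=0$, $h=1$ the operator $Y'$
is diagonal in the Schur basis, and by Proposition~\ref{Prop:diag} its
diagonal entries are zero. By homogeneity it vanishes for $b=0$ and
all~$h$. Using the lemma once more, we conclude that $Y'=0$. \qed

\begin{remark}
The polynomials $P_d$ are not unique. Adding to $P_d$ a polynomial in
$b,h,J_0,J_1, \dots$ over $\cO$ preserves rationality, and changes the
limit by $b^2h$ times a polynomial in $b$, $h$, and the lower~$N_i$. The
limit modulo $b^2h$ and the algebra generated by the limits do not depend
on this choice.
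\end{remark}

\paragraph{Proof of Theorem~\ref{Thm:linear}.} After changing the $c_i$,
the operator takes the form $X = G^\bullet_d + \sum_{i<d} c_iG^\bullet_i$.
Suppose that all its coefficients converge. The coefficients of
$G^\bullet_i$ with $i+2$ arguments are equal to~$1$. Those with at least
$i-1$ arguments have weight at most $3$ in $b,h$, so they converge by
Theorem~\ref{Thm:limit}. Looking in turn at the coefficients of $X$ with
$d+1$, $d$, and $d-1$ arguments, we see that $c_{d-1}$, $c_{d-2}$, and
$c_{d-3}$ converge.

Now take $n = d-2 \geq 4$ nonzero arguments. Let $\nu_i(a)$ be the number
of $i$-element sets of arguments with sum zero. By Theorems~\ref{Thm:div}
and~\ref{Thm:limit},
$$
X(a) \sim c_{d-4} + \frac{\alpha(\alpha-1)^2\,\Xi}{4\,(n+1)!}
\Bigl( (n-1)\,n! - \sum_{i=2}^{n-2} i!\,(n-i)!\,\nu_i(a) \Bigr).
$$
The last sum is zero for $a = (1, \dots, 1, 1-n)$ and positive for
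$a = (1,-1,1, \dots, 1, 3-n)$. The difference of these two coefficients is
thus equivalent to a nonzero multiple of $\Xi$, so they cannot both
converge. \qed

\begin{thebibliography}{99}

\bibitem{BSTV} G.~Bonelli, A.~Sciarappa, A.~Tanzini, P.~Vasko.
{\em Six-dimensional supersymmetric gauge theories, quantum cohomology of
instanton moduli spaces and $gl(N)$ quantum Intermediate Long Wave
hydrodynamics.} arXiv:1403.6454.

\bibitem{Buryak} A.~Buryak. {\em Dubrovin--Zhang hierarchy for the Hodge
integrals.} Commun. Number Theory Phys. {\bf 9} (2015).

\bibitem{BH} A.~Buryak, A.~Hernandez Rodriguez. {\em Quantum hierarchies
of the ILW and BO equations and the DR cycles on the moduli spaces of
curves.} arXiv:2610.01841.

\bibitem{BR} A.~Buryak, P.~Rossi. {\em Double ramification cycles and
quantum integrable systems.} Lett. Math. Phys. {\bf 106} (2016),
arXiv:1503.03687.

\bibitem{BRLax} A.~Buryak, P.~Rossi. {\em Simple Lax description of the
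ILW hierarchy.} SIGMA {\bf 14} (2018), 120.

\bibitem{vIR} J.-W.~van Ittersum, G.~Ruzza. {\em Quantum KdV hierarchy and
quasimodular forms.} Commun. Number Theory Phys. {\bf 18} (2024),
405--439.

\bibitem{NS} M.~Nazarov, E.~Sklyanin. {\em Integrable hierarchy of the
quantum Benjamin--Ono equation.} SIGMA {\bf 9} (2013), 078.

\bibitem{OPGW} A.~Okounkov, R.~Pandharipande. {\em Gromov--Witten theory,
Hurwitz theory, and completed cycles.} Ann. of Math. {\bf 163} (2006),
517--560.

\bibitem{OPHilb} A.~Okounkov, R.~Pandharipande. {\em Quantum cohomology of
the Hilbert scheme of points in the plane.} Invent. Math. {\bf 179}
(2010), 523--557.

\bibitem{PW} T.~Proch\'azka, A.~Watanabe. {\em On Bethe equations of 2d
conformal field theory.} arXiv:2301.05147.

\bibitem{SAK} J.~Satsuma, M.~J.~Ablowitz, Y.~Kodama. {\em On an internal
wave equation describing a stratified fluid with finite depth.} Phys.
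Lett. A {\bf 73} (1979), 283--286.

\bibitem{Spelier} P.~Spelier. {\em Polynomiality of the double
ramification cycle.} Preprint, 2024.

\end{thebibliography}

\end{document}
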